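\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}

\title{\boldmath Stability, exact modes and spectral laws of charged AdS solitons in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We treat charged scalar perturbations of charged anti-de Sitter solitons analytically, in every dimension $D\geq4$. The soliton is stable against such a field if and only if the Breitenlohner-Freedman bound holds. When the charge of the field does not exceed its scaling dimension, all normal modes have energy at least equal to their momentum if and only if the soliton has non-positive energy. An infinite tower of modes, found in closed form, saturates this bound on the zero-energy soliton. We also derive the spectrum at large overtone, momentum, mass and charge with explicit coefficients, and show that the mass gap grows as the charge to the power $1/(D-2)$. These results prove, extend and in part correct laws previously found numerically in four and five dimensions.}

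\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In the correspondence between anti-de Sitter (AdS) gravity and conformal field theory \cite{Maldacena}, a theory on a circle with antiperiodic fermions is described at low temperature by the AdS soliton \cite{Witten,HM}. The circle shrinks smoothly at a bubble in the bulk, which gives the theory a mass gap and a negative Casimir energy. Horowitz and Myers conjectured that no solution with the same asymptotics has lower energy \cite{HM}. Brendle and Hung proved a Riemannian form of this conjecture in three to seven spatial dimensions \cite{BH}.

A Wilson line on the circle leads to the charged soliton, which carries magnetic flux through the bubble. Anabal\'on and Ross \cite{AR} showed in $D=4,5$ that the charged soliton of zero energy is supersymmetric. They also found a phase transition at that point, beyond which a quotient of Poincar\'e AdS has lower energy. The dual theory was studied in \cite{KS}, and an energy bound for the supersymmetric boundary conditions was given in \cite{PET}.

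Normal modes of the uncharged soliton have long been computed as glueball masses \cite{Csaki,Minahan,CM}. Fluctuation spectra of related backgrounds with flux have been obtained numerically, for example in \cite{Piai}, and exact scalar modes are known for a different family of supergravity solitons \cite{Aguayo}. The closest work to ours is that of Lu, Zhang and Mann \cite{LZM}, who computed the modes of a charged scalar with $M^2\geq0$ on the charged soliton in $D=4,5$. They found real frequencies, obtained the overtone spacing from a WKB argument, and read off further asymptotic laws from their data. The constant terms in these laws were left undetermined, and two observations were left unexplained. The slope of the frequency in the angular number departs from its expected value for strongly charged solitons. Also, a degeneracy at large scalar charge was seen in $D=4$ but not in $D=5$.

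In this paper we settle these questions analytically for all $D\geq4$. We prove stability for all charges and all masses down to the Breitenlohner-Freedman (BF) bound \cite{BF}, in both quantizations. For $M^2\geq0$ this is immediate from the sign of the energy, so the new content lies in the tachyonic range. Our central result is a sharper inequality. Let $\varpi$ be the frequency of a mode, $p$ its gauge-invariant momentum along the circle, and $\fq$ and $\Delta$ the normalized charge and the scaling dimension of the field. Provided $|\fq|\leq\Delta$,
\begin{equation}\label{main}
\varpi\geq|p|\ \text{ for all modes}\quad\Longleftrightarrow\quad\text{the soliton has energy}\leq0\,.
\end{equation}
The linear spectrum therefore changes character exactly at the transition of \cite{AR}. We find all cases of equality, and they are given by closed-form modes. We then derive the four asymptotic laws studied in \cite{LZM} with explicit coefficients, together with a new law for the mass gap at large charge.

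The techniques we use are established ones. Removing the boundary falloff to get a finite energy goes back to \cite{BF} and was developed in \cite{Warnick}. Completing the square is the method of \cite{Bogomolny}, known in black hole perturbation theory as the $S$-deformation \cite{IK}. Our localization arguments follow \cite{Simon,FH}.

The paper proceeds as follows. Section \ref{sec:setup} introduces the background and the radial equation, and section \ref{sec:bc} fixes the boundary conditions. Section \ref{sec:overtone} shows that the spectrum is discrete and gives the overtone law. Stability, the bound \eqref{main} and the exact modes are treated in section \ref{sec:stab}. The remaining asymptotic laws are derived in section \ref{sec:asym}, and we conclude in section \ref{sec:concl}.

\section{Charged scalar perturbations of the soliton}\label{sec:setup}

\subsection{Soliton geometry}

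Write $d=D-1\geq3$. The charged soliton \cite{AR,LZM} has AdS length $\ell$, bubble radius $r_+$ and magnetic charge parameter $Q$. For a scalar of mass $M$, charge $q$ and frequency $\omega$ we use the reduced parameters of \cite{LZM},
\begin{equation}
\fQ=\frac{Q\ell}{r_+^{d-1}}\geq0\,,\quad \fM=M\ell\,,\quad \fq=\sqrt{\frac{2d-2}{d-2}}\,q\ell\,,\quad \varpi=\frac{\omega\ell^2}{r_+}\,,
\end{equation}
and scale $\ell$ and $r_+$ to one. With $x=r_+/r\in(0,1]$, the background is
\begin{equation}
\dd s^2=\frac1{x^2}\bigg(-\dd t^2+\dd \vec z^{\,2}+h\,\dd\phi^2+\frac{\dd x^2}{h}\bigg)\,,\qquad q\mathbf A=b\,(x^{d-2}-1)\,\dd\phi\,,\qquad b\equiv\fq\fQ\,,
\end{equation}
where
\begin{equation}
h=1-\mu x^d-\fQ^2x^{2d-2}=(1-x^d)+\fQ^2(x^d-x^{2d-2})\,,\qquad \mu=1-\fQ^2\,.
\end{equation}
The function $h$ is positive on $[0,1)$, and the bubble at $x=1$ is smooth when $\phi$ has period $2\pi/\kappa$ with
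\begin{equation}
\kappa=-\tfrac12h'(1)=\tfrac12\big[d+(d-2)\fQ^2\big]\,.
\end{equation}
The energy density is a positive multiple of $-\mu$. It is thus negative, zero or positive for $\fQ<1$, $\fQ=1$ or $\fQ>1$.

We will need the light travel times from the boundary and from the bubble,
\begin{equation}
s=\int_0^x\frac{\dd x'}{\sqrt{h(x')}}\,,\qquad \sigma=\cT-s\,,\qquad \cT=\int_0^1\frac{\dd x}{\sqrt h}\,.
\end{equation}
Since $\dd^2x/\dd s^2=h'(x)/2$, the function $x(s)$ is analytic on $[0,\cT]$ and even about $s=\cT$. At the two ends,
\begin{equation}\label{ends}
x=s\,[1+O(s^d)]\,,\qquad 1-x=\tfrac12\kappa\sigma^2[1+O(\sigma^2)]\,,\qquad \sqrt h=\kappa\sigma\,[1+O(\sigma^2)]\,.
\end{equation}

\subsection{Perturbation equation}

The scalar vanishes in the background, so at linear order it decouples from the metric and the Maxwell field. Substituting $\Psi=e^{i\varpi t+i\vec k\cdot\vec z+im\kappa\phi}u(x)$, with $m\in\mathbb Z$, into $(\nabla-iqA)^2\Psi=M^2\Psi$ gives
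\begin{equation}\label{ueq}
-x^{d-1}\big(x^{1-d}hu'\big)'+\bigg(\frac{\fM^2}{x^2}+\frac{a^2}{h}\bigg)u=\lambda u\,,\qquad \lambda=\varpi^2-\vec k^{\,2}\,,
\end{equation}
where
\begin{equation}
a(x)=p-bx^{d-2}\,,\qquad p=m\kappa+b\,.
\end{equation}
Here $p$ is the gauge-invariant momentum along the circle at the boundary, and $a(1)=m\kappa$. From now on we put $\vec k=0$, since it only adds $\vec k^{\,2}$ to $\varpi^2$.

When the BF bound $\fM^2\geq-d^2/4$ holds, we write
\begin{equation}
\fM^2=\Delta(\Delta-d)\,,\qquad \Delta=\frac d2+\nu\,,\qquad \nu>-1\,.
\end{equation}
The standard quantization has $\nu\geq0$ and the alternative one has $-1<\nu<0$. In both cases $\Delta>0$. Setting $u=x^\Delta w$ and $\rho=x^{1+2\nu}$ turns \eqref{ueq} into
\begin{equation}\label{weq}
-\frac1\rho(\rho hw')'+\bigg(U+\frac{a^2}{h}\bigg)w=\lambda w\,,\qquad U=\Delta^2\mu x^{d-2}+\Delta(\Delta+d-2)\fQ^2x^{2d-4}\,.
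\end{equation}
The potential $U$ is bounded, but it can be negative when $\fQ>1$. The associated energy and norm are
\begin{equation}\label{form}
\cE[w]=\int_0^1\rho\bigg[h|w'|^2+\bigg(U+\frac{a^2}{h}\bigg)|w|^2\bigg]\dd x\,,\qquad \|w\|^2=\int_0^1\rho|w|^2\dd x\,.
\end{equation}
Taken on all $w$ for which both are finite, $\cE$ is closed and bounded below, and so it defines a self-adjoint operator.

\section{Boundary conditions from local analysis}\label{sec:bc}

We now check that the eigenfunctions of this operator are the usual normal modes.

\subsection{Solutions near the bubble}

The indicial exponents of \eqref{weq} at $x=1$ are $\pm|m|/2$. One solution is $(1-x)^{|m|/2}$ times an analytic function. The other grows like $(1-x)^{-|m|/2}$, or logarithmically if $m=0$, and has infinite energy.

\subsection{Solutions near infinity}

The exponents at $x=0$ are $0$ and $-2\nu$. One solution is analytic, with $w=1+O(x^2)$. For $\nu\geq0$ the other behaves as $x^{-2\nu}$ or $\ln x$ and has infinite energy. For $-1<\nu<0$ it has finite energy, but it is excluded by the natural boundary condition $\rho w'\to0$ of the form \eqref{form}.

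Thus the eigenfunctions are exactly the solutions for which $\Psi$ is smooth at the bubble and has the pure falloff $x^\Delta$. For $M^2\geq0$ these are the conditions of \cite{LZM}. We call a function \emph{regular} if it is $(1-x)^{|m|/2}$ times a smooth function on $[0,1]$. Every eigenfunction is regular, and every regular function has finite energy.

\section{Light travel time and the overtone spectrum}\label{sec:overtone}

We compare \eqref{form} with a solvable problem. Put $\theta=\pi s/2\cT$ and $J=\sin^{1+2\nu}\theta\cos\theta$, and define $\eta(s)$ by $\rho\sqrt h=Je^{2\eta}$. By \eqref{ends}, $\eta$ is smooth on $[0,\cT]$ and $\eta_s$ vanishes at both ends. With $v=e^\eta w$ we have $\|w\|^2=\int J|v|^2\dd s$, and an integration by parts gives
\begin{equation}\label{jacobi}
\cE=\int_0^{\cT}J\bigg[|v_s|^2+\Big(\frac{\pi}{2\cT}\Big)^2\frac{m^2|v|^2}{\cos^2\theta}+Z|v|^2\bigg]\dd s\,,
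\end{equation}
where
\begin{equation}
Z=\eta_{ss}+\eta_s^2+\eta_s\frac{J_s}{J}+U+\frac{a^2}{h}-\Big(\frac{\pi}{2\cT}\Big)^2\frac{m^2}{\cos^2\theta}\,.
\end{equation}
The boundary term $J\eta_s|v|^2$ drops out: it has a limit at each end, and it stays integrable after division by the distance to that end. The function $Z$ is bounded, because $\eta_s$ cancels the poles of $J_s/J$ and because $a^2/h=m^2/\sigma^2+O(1)$ at the bubble.

Without $Z$, the form \eqref{jacobi} has the eigenfunctions $\cos^{|m|}\theta\,P_n^{(\nu,|m|)}(\cos2\theta)$, which are complete since the Jacobi polynomials are. Their eigenvalues are $(\pi/2\cT)^2[(2n+|m|+\nu+1)^2-(\nu+1)^2]$. By the min-max principle, $Z$ shifts each eigenvalue by at most $\sup|Z|$.

It follows that for each $m$ the spectrum consists of real eigenvalues $\lambda_{0,m}<\lambda_{1,m}<\cdots$ with a complete set of eigenfunctions. The frequencies $\varpi_{n,m}=\sqrt{\lambda_{n,m}}$ obey
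\begin{equation}\label{largen}
\varpi_{n,m}=\frac{\pi}{\cT}\bigg(n+\frac{|m|+\nu+1}{2}\bigg)+O(1/n)\,,\qquad n\to\infty\,.
\end{equation}
This proves the spacing found in \cite{LZM} and determines the intercept, which is independent of $\fq$ as observed there.

\section{Stability and exact modes}\label{sec:stab}

\subsection{Positivity of the spectrum}

Let $\cE_0$ be the energy \eqref{form} for $\fQ=m=0$,
\begin{equation}
\cE_0[w]=\int_0^1\rho\big[(1-x^d)|w'|^2+\Delta^2x^{d-2}|w|^2\big]\dd x\,.
\end{equation}
It is strictly positive and has discrete spectrum, so its lowest eigenvalue $\lambda_*(d,\nu)$ is positive. For general parameters,
\begin{equation}\label{sos}
\cE[w]=\cE_0[w]+\int_0^1\rho\bigg[\fQ^2(x^{d-2}-x^{2d-4})\,|xw'+\Delta w|^2+\frac{a^2}{h}|w|^2\bigg]\dd x\,.
\end{equation}
To verify this, expand the square. The cross term is $\fQ^2\Delta\rho\,(x^{d-1}-x^{2d-3})(|w|^2)'$, and it can be integrated by parts with no boundary contribution. The coefficient of $\fQ^2\rho|w|^2$ then becomes $-\Delta^2x^{d-2}+\Delta(\Delta+d-2)x^{2d-4}$, which is the $\fQ^2$ part of $U$.

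Every term in \eqref{sos} is non-negative. Hence, for all $D\geq4$, $\nu>-1$, $\fQ$, $\fq$, $m$ and $n$,
\begin{equation}\label{gap}
\varpi_{n,m}^2\geq\lambda_*(d,\nu)>0\,.
\end{equation}
The constant is optimal, being attained by the lowest mode of the uncharged soliton. By completeness, every finite-energy solution is a superposition of oscillating modes and stays bounded in the energy norm.

Suppose instead that $\fM^2<-d^2/4$. Take $u=x^{d/2}g(\ln x+L)$, where $g$ is smooth with compact support and $\int[g'^2+(\fM^2+d^2/4)g^2]<0$. As $L\to\infty$, the quadratic form of \eqref{ueq} tends to this negative number, while the norm $\int x^{1-d}u^2\dd x$ tends to zero. Every self-adjoint boundary condition then has spectrum unbounded below, and so admits growing solutions. The BF bound is therefore the exact stability threshold for every charged soliton.

The identity \eqref{sos} also covers the mixed conditions $\lim_{x\to0}\rho w'=\beta w(0)$, which are allowed for $-1<\nu<0$ and add $\beta|w(0)|^2$ to the energy. With $\alpha=\Delta/d$, the positive function $w_*={}_2F_1(\alpha,\alpha;1;1-x^d)$ solves \eqref{weq} for $\fQ=m=\lambda=0$. Consequently
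\begin{equation}
\cE_0[w]=\int_0^1\rho\,(1-x^d)\,w_*^2\,\big|(w/w_*)'\big|^2\dd x-\beta_0|w(0)|^2\,,
\end{equation}
where the hypergeometric connection formula gives
\begin{equation}
\beta_0=\lim_{x\to0}\frac{\rho w_*'}{w_*}=-d\,\frac{\Gamma(2\alpha)\,\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)\,\Gamma(\alpha)^2}<0\,.
\end{equation}
For $\beta>\beta_0$ the total energy is at least a positive multiple of $\cE_0$, so all the solitons are stable for all $\fq$. For $\beta<\beta_0$ the trial function $w_*$ shows that the uncharged one is unstable. The number $\beta_0$ is the known threshold for the neutral planar black hole \cite{FHR}.

\subsection{An energy-momentum bound}

A different completion of the square compares $\lambda$ with $p^2$. Define
\begin{equation}
\gamma=\Delta+|m|\kappa\,,\qquad Y=\frac{\Delta(1-h)}{x}-\gamma x^{d-1}\,.
\end{equation}
For regular $w$, the product $\rho Y|w|^2$ vanishes at $x=0$. It also vanishes at $x=1$, because $Y(1)=-|m|\kappa$ and $w(1)=0$ unless $m=0$. Integrating by parts,
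\begin{equation}\label{square}
\int_0^1\frac{\rho}{h}|hw'-Yw|^2\dd x=\int_0^1\rho\bigg[h|w'|^2+\bigg(\frac{Y^2}{h}+\frac{(\rho Y)'}{\rho}\bigg)|w|^2\bigg]\dd x\,.
\end{equation}
Direct differentiation gives $U-(\rho Y)'/\rho=2\Delta\gamma x^{d-2}-\Delta^2(1-h)/x^2$, and therefore
\begin{equation}
h\bigg[U-\frac{(\rho Y)'}{\rho}\bigg]-Y^2=2\Delta\gamma x^{d-2}-\frac{\Delta^2(1-h)}{x^2}-\gamma^2x^{2d-2}\,.
\end{equation}
Adding $a^2-p^2h$ to this yields $x^{d-2}B(x)$, where
\begin{equation}
B=(2\Delta\gamma-2pb-\Delta^2\mu)+\mu p^2x^2+(b^2-\Delta^2\fQ^2)x^{d-2}+(\fQ^2p^2-\gamma^2)x^d\,.
\end{equation}
Using $(\gamma-\Delta)^2=(p-b)^2$ in the constant term, we can regroup $B$ as
\begin{equation}\label{B}
B=(\gamma^2-p^2)(1-x^d)+(1-\fQ^2)\,p^2(x^2-x^d)+\fQ^2(\Delta^2-\fq^2)(1-x^{d-2})\,.
\end{equation}
Subtracting \eqref{square} from \eqref{form}, we obtain an identity valid for all values of the parameters,
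\begin{equation}\label{bog}
\cE[w]-p^2\|w\|^2=\int_0^1\frac{\rho}{h}\Big[\,|hw'-Yw|^2+x^{d-2}B\,|w|^2\Big]\dd x\,.
\end{equation}

Now let $\fQ\leq1$ and $|\fq|\leq\Delta$. Then
\begin{equation}\label{chain}
|p|\leq|m|\kappa+|\fq|\fQ\leq\gamma\,,
\end{equation}
so all three terms of \eqref{B} are non-negative. Applying \eqref{bog} to an eigenfunction proves that
\begin{equation}\label{bps}
\varpi_{n,m}\geq|m\kappa+\fq\fQ|\qquad\text{for all }n,m\,,\quad\text{if }\fQ\leq1\text{ and }|\fq|\leq\Delta\,.
\end{equation}
With transverse momentum restored, this reads $\varpi^2\geq p^2+\vec k^{\,2}$. We show in section \ref{sec:largem} that for $\fQ>1$ the inequality fails at all large $|m|$, whatever the values of $\fq$ and $\Delta$. Together these two facts prove \eqref{main}.

\subsection{Exact solutions}

Equality in \eqref{bps} requires $B\equiv0$, and in particular $|p|=\gamma$. By \eqref{chain} this forces
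\begin{equation}\label{sat}
\fQ=1\,,\qquad |\fq|=\Delta\,,\qquad m\fq\geq0\,,
\end{equation}
and these conditions do make $B$ vanish. Equality also requires $hw'=Yw$. This first-order equation has the positive solution
\begin{equation}\label{trial}
w_Y=\exp\int_0^x\frac{Y}{h}\,\dd x'\,,
\end{equation}
which is regular because $Y/h=-|m|/[2(1-x)]+O(1)$ at the bubble. Under \eqref{sat}, $w_Y$ minimizes $\cE[w]/\|w\|^2$ and so is the lowest mode. Since $\kappa=d-1$ at $\fQ=1$, the modes that saturate \eqref{bps} are exactly
\begin{equation}\label{exact}
\varpi_{0,m}=\Delta+(D-2)|m|\,,\qquad
u=\frac{x^\Delta}{(1-x^{2d-2})^{\Delta/(2d-2)}}\exp\bigg(-\varpi_{0,m}\int_0^x\frac{y^{d-1}\,\dd y}{1-y^{2d-2}}\bigg)\,,
\end{equation}
with the parameters \eqref{sat}. In $D=4$, for example,
\begin{equation}
u=\frac{x^\Delta}{(1-x^4)^{\Delta/4}}\bigg(\frac{1-x}{1+x}\bigg)^{\varpi/4}e^{\frac\varpi2\arctan x}\,,\qquad \varpi=\Delta+2|m|\,.
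\end{equation}

The restriction $|\fq|\leq\Delta$ is also optimal. If $\fQ=1$, $|\fq|>\Delta$ and $m\fq\geq0$, then $B/(1-x)$ is negative on $[0,1]$. Inserting \eqref{trial} into \eqref{bog} gives $\varpi_{0,m}<|p|$. For each such $m$ the same holds, by continuity, when $\fQ$ is slightly below one.

These results have a natural reading in $D=4,5$, where the soliton with $\fQ=1$ is supersymmetric. There a field of unit R-charge has holonomy $\pi$ around the circle \cite{AR,KS}, so that $\fq=(d-1)R/2$. The condition $|\fq|\leq\Delta$ is then the superconformal unitarity bound, and the modes \eqref{exact} belong to chiral primaries. Supersymmetry thus leads one to expect \eqref{bps} at that one point. The derivation above does not use it, and covers every $\fQ\leq1$ in every dimension.

\section{Asymptotic normal mode spectra}\label{sec:asym}

In each limit below, all other parameters are held fixed and the modes concentrate near one value of $x$.

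\subsection{Localization method}

After rescaling we will have a sequence of forms $\int\rho_j(P_j|w'|^2+V_j|w|^2)\dd y$, with norms $\int\rho_j|w|^2\dd y$, on intervals that exhaust an interval $I$. We compare them with a model on $I$ that has constant $P>0$ and a potential $V$ which is bounded below and tends to infinity as $|y|\to\infty$. The model weight $\rho_\infty$ is an integrable power of $y$ near the origin if $I=(0,\infty)$, and is $1$ if $I=\mathbb R$. Assume that
\begin{itemize}
\item[(a)] $\rho_j/\rho_\infty\to1$, $P_j\to P$ and $V_j-V\to0$, uniformly on bounded subsets of $I$;
\item[(b)] for every $\Lambda$ there is an $R$ such that $V_j\geq\Lambda$ on $|y|\geq R$ for all large $j$.
\end{itemize}

Choose smooth functions with $\chi^2+\tilde\chi^2=1$, where $\chi=1$ for $|y|\leq R$ and $\chi=0$ for $|y|\geq2R$. The form on $w$ equals the sum of its values on $\chi w$ and $\tilde\chi w$, minus the cutting error $\int\rho_jP_j(\chi'^2+\tilde\chi'^2)|w|^2\dd y$. Let $e^{(j)}_n$ be the $n$th level, and let $e_n^{(j)}(R)$ be the $n$th level among functions that vanish for $|y|\geq2R$. For large $j$, the min-max principle and (b) give
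\begin{equation}
\min\big\{e_n^{(j)}(R),\Lambda\big\}-CR^{-2}\leq e_n^{(j)}\leq e_n^{(j)}(R)\,.
\end{equation}
By (a), $e_n^{(j)}(R)$ converges to the corresponding truncated level of the model. The same inequalities hold for the model, so its truncated levels converge to its true levels as $R\to\infty$. Taking $j\to\infty$ and then $\Lambda,R\to\infty$, we conclude that (a) and (b) imply the convergence of each level to that of the model.

We write $e_n[V]$ for the levels of the half-line model with $\rho_\infty=y^{1+2\nu}$ and $P=1$. Below, $c$ and $C$ denote positive constants that do not depend on the large parameter.

\subsection{Large momentum}\label{sec:largem}

Let $m\to\pm\infty$, and put $\epsilon=\operatorname{sgn}p$. We start from
\begin{equation}\label{num}
\frac{a^2}{h}-p^2=\frac{p^2(\mu x^d+\fQ^2x^{2d-2})-2pb\,x^{d-2}+b^2x^{2d-4}}{h}\,.
\end{equation}

For $\fQ<1$, set $x=\delta y$ with $\delta=(\mu p^2)^{-1/(d+2)}$, and consider $\delta^2(\cE-p^2\|w\|^2)$. The term linear in $p$ has a coefficient of order $|p|\delta^d$, which tends to zero. So (a) holds with $V=y^d$. Since $h\leq1$, we also have $V_j\geq y^d/2-C$ for $y\geq1$, which gives (b). Hence
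\begin{equation}\label{m1}
\varpi_{n,m}=|p|+\tfrac12\big(\mu^{\frac2{d+2}}e_n[y^d]+o(1)\big)\,|p|^{-\frac{d-2}{d+2}}\,,\qquad \fQ<1\,.
\end{equation}
The same exponent occurs for quasinormal modes of neutral black branes \cite{FL}.

For $\fQ=1$ we have $\mu=0$, and we take $\delta=|p|^{-1/d}$ instead. The linear term now survives, so $V=y^{2d-2}-2\epsilon\fq y^{d-2}$, and (b) follows in the same way. Hence
\begin{equation}\label{m2}
\varpi_{n,m}=|p|+\tfrac12\big(e_n[y^{2d-2}-2\epsilon\fq y^{d-2}]+o(1)\big)\,|p|^{-\frac{d-2}{d}}\,,\qquad \fQ=1\,.
\end{equation}
When $\epsilon\fq=\Delta+nd$, the model has the zero-energy solution $e^{-y^d/d}L_n^{(2\nu/d)}(2y^d/d)$, which has $n$ nodes. Each level decreases strictly with $\epsilon\fq$, so $e_n$ in \eqref{m2} has the sign of $\Delta+nd-\epsilon\fq$. For $n=0$ this agrees with \eqref{exact}.

For $\fQ>1$, the function $h$ has a unique maximum $h_*>1$ at an interior point $x_*$, where
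\begin{equation}
x_*^{d-2}=\frac{d(\fQ^2-1)}{(2d-2)\fQ^2}\,,\quad h_*=1+\frac{(d-2)(\fQ^2-1)}{2d-2}x_*^d\,,\quad h_*''=-d(d-2)(\fQ^2-1)x_*^{d-2}\,.
\end{equation}
This point is a stable circular light orbit. Set $y=|p|^{1/2}(x-x_*)$ and consider $(\cE-p^2\|w\|^2/h_*)/|p|$. Condition (a) holds on $I=\mathbb R$ with
\begin{equation}
P=h_*\,,\qquad V=\frac{|h_*''|}{2h_*^2}\,y^2-\frac{2\epsilon b\,x_*^{d-2}}{h_*}\,.
\end{equation}
Because $h_*-h\geq c(x-x_*)^2$ on $[0,1]$, we have $V_j\geq(cy^2-C)/h$, which gives (b). The model is a harmonic oscillator, and so
\begin{equation}\label{m3}
\varpi_{n,m}=\frac{|p|-\epsilon b\,x_*^{d-2}}{\sqrt{h_*}}+\Big(n+\frac12\Big)\sqrt{\frac{|h_*''|}{2}}+o(1)\,,\qquad \fQ>1\,.
\end{equation}
In particular $\varpi_{n,m}/|p|\to h_*^{-1/2}<1$, which completes the proof of \eqref{main}.

Thus the asymptotic slope of $\varpi$ in $|m|$ is $\kappa$ for $\fQ\leq1$ and $\kappa/\sqrt{h_*}$ for $\fQ>1$. The departure from $\kappa$ noticed in \cite{LZM} at $\fQ=3$ in fact begins at $\fQ=1$. It starts very slowly, since $h_*-1$ is of order $(\fQ^2-1)^{(2d-2)/(d-2)}$. For $D=4$ and $\fQ=3$ we have $h_*=43/27$, so the slope is $6\sqrt{27/43}$ rather than $6$.

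\subsection{Large mass}

For $\fM\to\infty$ we use the quadratic form of \eqref{ueq}, whose finite-energy solutions are the same modes. In the coordinate $\sigma$ it has weight $x^{1-d}\sqrt h$, unit kinetic coefficient and potential $\fM^2/x^2+a^2/h$. Subtract $\fM^2$, divide by $\fM\sqrt\kappa$, and set $y=(\fM\sqrt\kappa)^{1/2}\sigma$. By \eqref{ends}, (a) holds with $\rho_\infty=y$ and $V=y^2+m^2/y^2$. Condition (b) follows from $x^{-2}-1\geq c\sigma^2$. The model is the planar oscillator, with levels $2(2n+|m|+1)$. Therefore
\begin{equation}\label{largeM}
\varpi_{n,m}=\fM+\sqrt\kappa\,(2n+|m|+1)+o(1)\,,\qquad \fM\to\infty\,.
\end{equation}

\subsection{Large charge}

Let $\fQ>0$ and $\fq\to\pm\infty$ at fixed $m$. Divide $\cE$ by $(d-2)|b|$ and set $y=[(d-2)|b|]^{1/2}\sigma$. By \eqref{ends}, (a) holds with $\rho_\infty=y$ and $V=(m\pm y^2/2)^2/y^2$. On the whole interval we have $1-x^{d-2}\geq c\sigma^2$ and $\sqrt h\leq C\sigma$. The rescaled value of $|a|/\sqrt h$ is then at least $cy-C/y$, which gives (b). The model is the Landau problem, and
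\begin{equation}\label{largeq}
\varpi_{n,m}^2=(D-3)\,|\fq|\fQ\,\big[2n+1+|m|\pm m+o(1)\big]\,,\qquad \fq\to\pm\infty\,.
\end{equation}
For $m\geq0$ the leading term depends only on $n+m$ as $\fq\to+\infty$, and only on $n$ as $\fq\to-\infty$. This is the pattern found for $D=4$ in \cite{LZM}, and at leading order it holds in every dimension. The frequency grows as $|\fq|^{1/2}$, not linearly as suggested in the conclusion of that paper.

\subsection{Mass gap at large charge}

What does distinguish $D=4$ is the mass gap $\min_m\varpi_{0,m}$, for which $m$ may vary with $\fq$. By the symmetry $(m,b)\to(-m,-b)$ we may take $b>0$. Near the boundary, the substitution $x=b^{-1/(d-1)}y$, $p=b^{1/(d-1)}\xi$ leads to the constant
\begin{equation}
\Theta=\inf_{\xi\in\mathbb R}e_0\big[(\xi-y^{d-2})^2\big]\,,
\end{equation}
which depends only on $d$ and $\nu$.

We first need a bound away from the boundary. Let $w$ be regular and vanish near $x=0$, and put $\psi=x^{\nu+1/2}w$. Integration by parts gives
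\begin{equation}
\int_0^1\rho h|w'|^2\dd x=\int_0^1\bigg[h|\psi'|^2+\bigg(\Big(\nu^2-\frac14\Big)\frac{h}{x^2}+\Big(\nu+\frac12\Big)\frac{h'}{x}\bigg)|\psi|^2\bigg]\dd x\,.
\end{equation}
Moreover $h|\psi'|^2+a^2|\psi|^2/h\geq a(|\psi|^2)'$, and $a|\psi|^2$ vanishes at the bubble. Integrating by parts again,
\begin{equation}\label{mag}
\cE[w]\geq\int_0^1\rho\bigg[(d-2)\,b\,x^{d-3}-\frac{C}{x^2}\bigg]|w|^2\dd x\,,
\end{equation}
with $C$ independent of $m$ and $b$. For the model, the same steps give \eqref{mag} with the bracket replaced by
\begin{equation}\label{magmodel}
(d-2)\,y^{d-3}+\frac{\nu^2-1/4}{y^2}\,.
\end{equation}

The level $e_0[(\xi-y^{d-2})^2]$ is positive and continuous in $\xi$, and is at least $\xi^2$ for $\xi\leq0$. For $\xi\to+\infty$ we cut a trial function at $y\sim R$. The potential diverges on the inner piece, and \eqref{magmodel} bounds the outer piece by $1-CR^{-2}$. The lower limit of the level is thus at least $1$, and so $\Theta>0$.

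For $d=3$ we can say more. The trial function $y^{\nu+1/2}w=e^{-(y-\xi)^2/2}$, cut off for $y<\xi/2$, has energy $1+(\nu^2-\frac14)\xi^{-2}+o(\xi^{-2})$ as $\xi\to\infty$. Hence $\Theta\leq1$, with strict inequality if $|\nu|<\frac12$. For $\nu\leq-\frac12$, the choice $w=e^{-y^2/2}$, $\xi=\langle y\rangle$ has energy $2+2\nu-\langle y\rangle^2<1$. For $\nu\geq\frac12$, cutting off a bounded function at $y\sim\delta$ costs only $O(\delta^{2\nu})$, so \eqref{magmodel} applies and gives $\Theta\geq1$. In summary,
\begin{equation}\label{theta}
D=4:\qquad \Theta=1\ \text{ for }\Delta\geq2\,,\qquad 0<\Theta<1\ \text{ for }\tfrac12<\Delta<2\,.
\end{equation}
For $\Delta=1$, $\Theta$ is the de Gennes constant of surface superconductivity \cite{FH}.

We now return to the soliton. Take a nearly optimal $\xi$ and a model trial function of bounded support, and choose $m$ so that $|p-b^{1/(d-1)}\xi|\leq\kappa$. Rescaling shows that $\min_m\lambda_{0,m}\leq[\Theta+o(1)]\,b^{2/(d-1)}$.

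For the reverse inequality, cut an eigenfunction between $x=\delta$ and $x=2\delta$, with $\delta$ small and fixed. The cutting error is $O(\delta^{-2})$, uniformly in $m$ and $b$. On the piece near the boundary $h=1+O(\delta^d)$, so its energy per unit norm is at least $(1-C\delta^d)\,\Theta\,b^{2/(d-1)}-C$. By \eqref{mag}, that of the other piece is at least $(d-2)\delta^{d-3}b-C\delta^{-2}$. The second bound is larger for large $b$. This is clear for $d\geq4$, and follows from $\Theta\leq1$ for $d=3$. Letting $b\to\infty$ and then $\delta\to0$, we arrive at
\begin{equation}\label{gaplaw}
\min_m\varpi_{0,m}=\big[\sqrt\Theta+o(1)\big]\,|\fq\fQ|^{1/(D-2)}\,,\qquad |\fq|\to\infty\,,\quad \fQ>0\,.
\end{equation}
For $D\geq5$ this is parametrically smaller than every Landau level \eqref{largeq}, so the lightest mode moves to ever larger $|m|$ as the charge grows. For $D=4$ the gap agrees at leading order with the lowest Landau level exactly when $\Delta\geq2$.

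\section{Conclusion and discussions}\label{sec:concl}

We have analyzed the charged scalar spectrum of the charged AdS soliton in all dimensions $D\geq4$. The BF bound is the exact stability threshold, and the optimal uniform gap is \eqref{gap}. Fields with $|\fq|\leq\Delta$ obey $\varpi\geq|p|$ precisely on the solitons of non-positive energy, and the modes \eqref{exact} are the only cases of equality. The asymptotic spectra are given by \eqref{largen}, \eqref{m1}, \eqref{m2}, \eqref{m3}, \eqref{largeM}, \eqref{largeq} and \eqref{gaplaw}.

These results also clarify what scalar modes say about the positive energy conjecture. The bound \eqref{gap} holds for every $\fQ$, including solitons that are known not to have the lowest energy for their boundary data \cite{AR}. Real scalar frequencies therefore cannot by themselves identify the ground state. The stronger inequality $\varpi\geq|p|$ does separate the solitons at the transition of \cite{AR}. Beyond that point, modes trapped on the light orbit carry spacelike momentum.

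We have not treated perturbations of the metric and the Maxwell field, nor nonlinear effects. It would be interesting to know whether an identity like \eqref{bog} exists in the gravitational sector, and whether the modes \eqref{exact} extend to supersymmetric solutions with backreaction.

\end{document}
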